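\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers \theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\title[Holomorphic maps to complex Lie groups]{On holomorphic maps from Riemann surfaces to complex Lie groups}
\author{Claude}
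\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\overline X$ be a compact bordered Riemann surface. Leiterer showed that a continuous map $\overline X\to\SL(2,\C)$, holomorphic in the interior, is a product of two exponentials, and Brudnyi extended this to matrices of any size. We prove it for null-homotopic maps to every connected complex Lie group. On open Riemann surfaces we show that two exponentials suffice for all reductive groups, and that the optimal number for general groups is three. On singular Stein curves and on Stein surfaces, the optimal number for $\SL(n,\C)$ is three, for every $n\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\overline X$ be a compact bordered Riemann surface\footnote{Riemann surfaces are connected, and the border is nonempty. Lie groups are finite-dimensional, and Stein spaces are reduced.} with interior $X$. For a complex manifold $M$, let $\cA(\overline X,M)$ be the set of continuous maps $\overline X\to M$ that are holomorphic in $X$. Let $G$ be a connected complex Lie group with Lie algebra $\fg$. Our main result is this.

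\begin{thm}\label{compact}
Every null-homotopic $A\in\cA(\overline X,G)$ can be written as $A=e^Ee^F$ with $E,F\in\cA(\overline X,\fg)$. A single factor suffices for all such $A$ if and only if $\fg$ is nilpotent.
\end{thm}

Null-homotopy is necessary, and it is automatic if $G$ is simply connected. For $G=\SL(2,\C)$, the factorization is due to Kutzschebauch and Studer \cite{KS} on the disk and to Leiterer \cite{L} in general. Brudnyi \cite{B2} proved it for $G=\GL(n,\C)$.

All these proofs, including ours, use that the entries of $A$ are bounded. Without boundedness the answer depends on the group.

\begin{thm}\label{open}
Let $X$ be an open Riemann surface, and let $A:X\to G$ be holomorphic and null-homotopic.
\begin{itemize}
\item[(i)] $A$ is a product of three exponentials of holomorphic maps $X\to\fg$.
\item[(ii)] Two suffice if $\fg$ is the direct sum of a semisimple and a solvable ideal, in particular if $G$ is reductive.
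\item[(iii)] Two do not always suffice for $X=\C^*$ and $G=\Sym^4\C^2\rtimes\SL(2,\C)$.
\end{itemize}
\end{thm}

Part (ii) was proved for $2\times2$ matrices in \cite{KS}. For larger special linear groups and for symplectic groups, the known bound was three \cite{DK,HKS}. The main step is the following.

\begin{prop}\label{cox}
Let $X$ be an open Riemann surface and $n\ge2$. Every holomorphic $A:X\to\SL(n,\C)$ is of the form $QP^{-1}$, where $P,Q:X\to\SL(n,\C)$ are holomorphic and have the characteristic polynomial $t^n+(-1)^n$ at every point.
\end{prop}

Let $e(n,d)$ be the least $k$ such that, on every Stein space of dimension $d$, every null-homotopic holomorphic map to $\SL(n,\C)$ is a product of $k$ exponentials of holomorphic maps to $\mathfrak{sl}(n,\C)$. The problem of finding these numbers is raised in \cite{KS}. For $d\le2$ it was known that $2\le e(n,d)\le3$, see \cite{HKS}.

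\begin{thm}\label{stein}
Let $n\ge2$.
\begin{itemize}
\item[(i)] On the curve $X_0=\{(z,w)\in\C^*\times\C\mid w(w-z+1)=0\}$, and hence on $\C^*\times\C$, the map
\begin{equation}\label{example}
A(z,w)=\begin{pmatrix}z^{1-n}&w\\0&z\end{pmatrix}\oplus zI_{n-2}
\end{equation}
is not a product of two exponentials of holomorphic matrices.
\item[(ii)] $e(n,1)=e(n,2)=3$.
\item[(iii)] For each $d\ge3$ we have $e(n,d)\ge3$, with equality for all sufficiently large $n$.
\end{itemize}
\end{thm}

So, for Stein {\em manifolds} of positive dimension $d$ and any $n\ge2$, two exponentials always suffice if and only if $d=1$. We do not determine $e(n,d)$ for $d\ge3$ and small $n$. Both counterexamples come from a rigidity statement.

\begin{lem}\label{rigid}
Let $E,F:\C^*\to\mathfrak{sl}(n,\C)$ be holomorphic, and suppose that $e^{E(z)}-ze^{F(z)}$ has rank at most one for all $z$. Then the eigenvalues of $E$ and $F$ are constant.
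\end{lem}

Exponential factorization of holomorphic matrices goes back to Mortini and Rupp \cite{MR}. That a single element of a connected Lie group is a product of two exponentials is shown in \cite{Wu}. Factorizations with prescribed eigenvalues over a field are due to Sourour \cite{So} and, for Chevalley groups, to Ellers and Gordeev \cite{EG}. From \cite{KS,L,B2} we take the idea of conjugating a matrix until its corner entry has a logarithm and then inserting a large diagonal factor. Proposition \ref{cox} for $n=2$ is essentially \cite[Proposition 1]{KS}, and roots of unity are used in a similar way for triangular matrices in \cite{B2}. Theorem \ref{stein}\,(iii) may be compared with the bound four that \cite{B2} obtains for large matrices over commutative Banach algebras with finite-dimensional spectrum. Other sources are named where they are used.

\section{Logarithms modulo a nilpotent normal subgroup}

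Since $ge^Eg^{-1}=e^{\Ad(g)E}$, we may always replace $A$ by $gAg^{-1}$, where $g$ is a map of the same class as $A$. This changes neither the number of factors nor the eigenvalues of the exponents.

\begin{lem}\label{log}
Let $N$ be a closed, normal, connected and simply connected nilpotent complex subgroup of $G$, with Lie algebra $\fn$. Let $\Omega$ be the open set of all $E\in\fg$ such that $\ad E|_\fn$ has no eigenvalue in $2\pi i\Z\setminus\{0\}$. Then there is a holomorphic map $\Theta:\Omega\times N\to\fn$ with $e^Eu=e^{E+\Theta(E,u)}$. The same holds for $ue^E$ in place of $e^Eu$.
\end{lem}

\begin{proof}
Let $\fn=\fn_1\supseteq\fn_2\supseteq\dots$ be the descending central series, and put $N_j=\exp\fn_j$. For $y\in\fn_j$, the curve $t\mapsto e^{-tE}e^{t(E+y)}$ has the right logarithmic derivative $e^{-t\ad E}y\in\fn_j$. As $N_j/N_{j+1}$ is abelian, integration gives
\[
e^{E+y}\in e^E\exp\big(\phi(\ad E)y\big)N_{j+1},\qquad \phi(\lambda)=\frac{1-e^{-\lambda}}{\lambda}.
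\]
For $E\in\Omega$, the operator $\phi(\ad E)$ is invertible on $\fn_j$. Given $u\in N_j$, put $y=\phi(\ad E)^{-1}\log u$. Then $e^Eu=e^{E+y}u'$ with $u'\in N_{j+1}$, and $y,u'$ are holomorphic in $(E,u)$. Moreover $E+y\in\Omega$, because $\ad y$ vanishes on each $\fn_k/\fn_{k+1}$. Finitely many such steps give $\Theta$. For the last claim, write $ue^E=e^E(e^{-E}ue^E)$.
\end{proof}

Let $\fg=\mathfrak s+\mathfrak r$ be a Levi decomposition, where $\mathfrak r$ is the radical, and let $G_0$ be the simply connected group with Lie algebra $\mathfrak s$. In the next statement, either all maps are of class $\cA$ on a compact bordered Riemann surface, or all are holomorphic on an open one.

\begin{cor}\label{levi}
For each null-homotopic map $A$ to $G$ there is a map $A_0$ to $G_0$ with the following property. If $A_0=e^Ee^{F_0}$, then $A$ is a product of three exponentials. If, moreover, $\ad E$ has only real eigenvalues on $\mathfrak r$ at every point, then $A$ is a product of two exponentials.
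\end{cor}

\begin{proof}
Since $A$ lifts to the universal covering, we may assume that $G$ is simply connected. The ideal $\fn=[\fg,\mathfrak r]$ is nilpotent, and the corresponding subgroup $N$ is closed and simply connected. If $\mathfrak a$ is a linear complement of $\fn$ in $\mathfrak r$, then $G/N\cong G_0\times\mathfrak a$. Let $(A_0,a)$ be the image of $A$, and put $F=F_0+a$. Then $A=ue^Ee^F$, where $u$ has values in $N$ and is therefore an exponential. Under the additional hypothesis, $ue^E$ is an exponential by Lemma \ref{log}.
\end{proof}

\section{A general position lemma}\label{general}

In this section $G$ is simply connected and $\fg$ is simple. Fix a maximal torus $T$ with Lie algebra $\mathfrak t$, simple roots $\alpha_1,\dots,\alpha_\ell$, and the corresponding maximal unipotent subgroups $U^\pm$. Let $\iota_j:\SL(2,\C)\to G$ be the homomorphism belonging to $\alpha_j$, and put
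\[
x_j^+(t)=\iota_j\big(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\big),\qquad
x_j^-(t)=\iota_j\big(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\big).
\]
Let $V_j$ be the irreducible representation whose highest weight is the fundamental weight $\omega_j$. An element of $G$ acts on $V_j$ as a scalar if and only if it is central.

Choose $v_1,v_2\in V_j$, of weights $\omega_j$ and $\omega_j-\alpha_j$, on which $\iota_j$ acts by the standard representation. Let $\xi_1,\xi_2$ be the dual linear forms that vanish on the other weight spaces. For $Y\in\End V_j$, and in particular for $Y\in G$, set
\[
M_j(Y)=\begin{pmatrix}a_j(Y)&b_j(Y)\\c_j(Y)&d_j(Y)\end{pmatrix}
=\begin{pmatrix}\xi_1(Yv_1)&\xi_1(Yv_2)\\ \xi_2(Yv_1)&\xi_2(Yv_2)\end{pmatrix}.
\]
We use the following standard facts.
\begin{itemize}
\item[(A)] Conjugation by $\iota_j(k)$ replaces $M_j$ by $kM_jk^{-1}$ and does not change $a_m$ for $m\ne j$. In particular, conjugation by $x_j^+(t)$ replaces $a_j$ by $a_j+tc_j$.
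\item[(B)] Multiplication maps $U^-\times T\times U^+$ biholomorphically onto the dense open set $\{a_1\cdots a_\ell\ne0\}$ in $G$. The $T$-component of $g$ is $\prod_j\alpha_j^\vee(a_j(g))$.
\item[(C)] The $\iota_m(\SL(2,\C))$ with $m\neq j$ generate a simply connected semisimple group $L_j$ of rank $\ell-1$. Let $N_j^\pm$ be the unipotent radicals of the parabolic subgroups $L_jTU^\pm$. Multiplication maps $N_j^-\times L_j\times N_j^+$ biholomorphically onto $\{a_j=1\}\subseteq G$.
\end{itemize}

\begin{lem}\label{codim}
Let $Y\in\End V_j$ be nonscalar. Then neither of the functions $b(g)=b_j(gYg^{-1})$ and $c(g)=c_j(gYg^{-1})$ vanishes identically on $G$, and their common zero set has codimension at least two.
\end{lem}

\begin{proof}
Suppose $c\equiv0$. By (A), the function $g\mapsto a_j(gYg^{-1})$ is invariant under left multiplication by all $x_m^+(t)$. It is also invariant under $T$. Since $TU^+\backslash G$ is compact, it is a constant $\lambda$. Hence
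\[
\xi_1\big(g_1(Y-\lambda)g_2^{-1}v_1\big)=0
\]
whenever $g_1\in U^-Tg$ and $g_2\in U^+g$ for some $g\in G$. By (B), these pairs are dense in $G\times G$. As $V_j$ is irreducible, we get $Y=\lambda I$, a contradiction. Exchanging $U^+$ and $U^-$ gives $b\not\equiv0$.

For $m\ne j$ and $p\ge1$, neither $\omega_j-p\alpha_m$ nor $\omega_j-\alpha_j+p\alpha_m$ is a weight of $V_j$. Together with (A), this shows that $c$ is left invariant under $x_j^+(\C)$ and all $x_m^-(\C)$, $m\ne j$. Likewise $b$ is left invariant under $x_j^-(\C)$ and all $x_m^+(\C)$, $m\neq j$. A common irreducible component of $\{b=0\}$ and $\{c=0\}$ would be invariant under all these connected groups. This is impossible, because they generate $G$.
\end{proof}

\section{Proof of Proposition \ref{cox} and Theorem \ref{open} (i), (ii)}

In this section $X$ is an open Riemann surface and all maps are holomorphic. Recall that finitely generated ideals of $\cO(X)$ are principal. So each vector-valued map $u\not\equiv0$ can be written as $u=fe$, where $f\in\cO(X)$ and $\theta(e)=1$ for some holomorphic family $\theta$ of linear forms. Recall also that $\cO(X)$ has Bass stable rank one (see \cite{B1}): if $a,a'$ have no common zero, then some $a+ca'$ has no zero.

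\begin{lem}\label{zeros}
For $u,u':X\to\C^N$ there is $c\in\cO(X)$ such that $\{u+cu'=0\}=\{u=0\}\cap\{u'=0\}$.
\end{lem}

\begin{proof}
We may assume $u'\not\equiv0$. Write $u'=a'e$ with $\theta(e)=1$, and $u=ae+u_1$ with $\theta(u_1)=0$. After dividing $a$ and $a'$ by their greatest common divisor, we find $c$ such that $a+ca'$ vanishes only where $a=a'=0$. This $c$ has the required property.
\end{proof}

The next lemma is a parametric relative of the reduction to a single input in control theory \cite{Wo}.

\begin{lem}\label{cyclic}
Let $S:X\to\GL(m,\C)$ and $y:X\to\C^m\setminus\{0\}$ be given, together with $m$ distinct nonzero numbers. Then there is $P:X\to\GL(m,\C)$, having these numbers as eigenvalues, such that $y$ is a cyclic vector of $SP$ at every point.
\end{lem}

\begin{proof}
Suppose that $P$ has the given eigenvalues and that, for some $k<m$, the vectors $y_\nu=(SP)^{\nu-1}y$, $\nu\le k$, are everywhere independent. For $k=1$, a constant $P$ will do. Let $K$ be their span. It suffices to modify $P$, keeping its eigenvalues and $y_1,\dots,y_k$, so that $u=y_1\wedge\dots\wedge y_{k+1}$ has no zeros.

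Fix one eigenvalue. Dividing a nonzero column of the spectral projection by the greatest common divisor of its entries, we get an eigenvector $w$ without zeros. Write $y_1\wedge\dots\wedge y_k\wedge w=\delta e$ with $\theta(e)=1$, allowing $\delta\equiv0$. Then $\delta$ vanishes exactly where $w\in K$. Define a linear form by
\[
\varphi(x)=\delta\,\theta(y_1\wedge\dots\wedge y_{k-1}\wedge x\wedge w).
\]
It annihilates $w,y_1,\dots,y_{k-1}$, and $\varphi(y_k)=\delta^2$. Hence replacing $P$ by $P+cw\varphi$, with $c\in\cO(X)$, preserves the eigenvalues and $y_1,\dots,y_k$. It replaces $u$ by $u+cu'$, where
\[
u'=\delta^2\,y_1\wedge\dots\wedge y_k\wedge Sw.
\]
At a zero of $u$ we have $SPK=K$. Since $SPw$ is a nonzero multiple of $Sw$, there $Sw\in K$ if and only if $w\in K$. By Lemma \ref{zeros}, we can therefore choose $c$ so that the new zero set is $\{u=0\}\cap\{w\in K\}$. On this set $P$ has not changed, as $\varphi=0$ there.

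Do this for each of the $m$ eigenvalues in turn. At a remaining zero, all eigenvectors of $P$ would lie in $K$, which contradicts $k<m$.
\end{proof}

\begin{lem}\label{corner}
In the setting of Section \ref{general}, let $Y:X\to\End V_j$ be nowhere scalar. Then there is $g:X\to G$ such that $a_j(gYg^{-1})\equiv0$ and $c_j(gYg^{-1})$ has no zeros.
\end{lem}

\begin{proof}
By Lemma \ref{codim}, the analytic set of all $(\zeta,g)\in X\times G$ for which $M_j(gY(\zeta)g^{-1})$ is diagonal has dimension less than $\dim G$. Its projection to $G$ has measure zero. So, after a constant conjugation, $M=M_j(Y)$ is nowhere scalar.

Then $M$ is locally holomorphically similar to $\big(\begin{smallmatrix}0&-\det M\\1&\tr M\end{smallmatrix}\big)$. By a theorem of Guralnick \cite{G}, locally holomorphically similar matrices on an open Riemann surface are globally holomorphically similar. So $kMk^{-1}$ equals this companion matrix for some $k:X\to\GL(2,\C)$. By (A), we can take $g=\iota_j\big(\diag(1/\det k,1)\,k\big)$.
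\end{proof}

\begin{proof}[Proof of Proposition \ref{cox}]
The roots $p_1,\dots,p_n$ of $\chi(t)=t^n+(-1)^n$ are distinct, have product $1$, and are permuted by multiplication with $n$-th roots of unity. If $A$ is everywhere scalar, take $P=\diag(p_1,\dots,p_n)$ and $Q=AP$.

Otherwise write $A=\frac{\tr A}{n}I+fY_0$, where $Y_0$ is traceless and without zeros. The functions $\tr A$ and $f$ have no common zero, so some $\lambda=\frac{\tr A}{n}+cf$ has no zero. Then $A=\lambda I+fY$, where $Y=Y_0-cI$ is nowhere scalar. By Lemma \ref{corner} for $V_1=\C^n$, we may assume that
\[
A=\begin{pmatrix}\lambda&f\rho\\fy&\lambda I+fY'\end{pmatrix}
=\begin{pmatrix}\lambda&0\\fy&S\end{pmatrix}\begin{pmatrix}1&f\rho/\lambda\\0&I\end{pmatrix},
\]
where the column $y$ has no zeros. Here $\lambda\det S=1$ and $S\equiv\lambda I$ modulo $f$. Hence $\lambda^n\equiv1$ modulo $f$.

By Lemma \ref{cyclic}, choose $P'$ with eigenvalues $p_2,\dots,p_n$ such that $y$ is everywhere cyclic for $SP'$. For a row $\eta$, still to be chosen, put
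\[
P=\begin{pmatrix}1&-f\rho/\lambda\\0&I\end{pmatrix}\begin{pmatrix}p_1&\eta\\0&P'\end{pmatrix},\qquad
Q=AP=\begin{pmatrix}\lambda p_1&\lambda\eta\\p_1fy&SP'+fy\eta\end{pmatrix}.
\]
The characteristic polynomial of $P$ is $\chi$. Multiplying $t-Q$ from the right by $\big(\begin{smallmatrix}1&-\eta/p_1\\0&I\end{smallmatrix}\big)$, we find
\[
\det(t-Q)=(t-\lambda p_1)\det(t-SP')-tf\,\eta\adj(t-SP')\,y .
\]
The first term on the right is monic and has constant term $(-1)^n$. Modulo $f$ it is congruent to $\prod_j(t-\lambda p_j)=t^n+(-\lambda)^n$, and so to $\chi$. It therefore equals $\chi(t)+tfq(t)$, where $q\in\cO(X)[t]$ has degree at most $n-2$.

For large $t$ we have $\eta(t-SP')^{-1}y=\sum_{\nu\geq0}\eta(SP')^\nu y\,t^{-\nu-1}$. As $y$ is cyclic, the linear map $\eta\mapsto\eta\adj(t-SP')\,y$ is injective at every point of $X$. So it is an isomorphism from $\C^{n-1}$ onto the polynomials of degree at most $n-2$. Let $\eta$ be the preimage of $q$. Then $\eta$ is holomorphic and $\det(t-Q)=\chi(t)$.
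\end{proof}

We say that $E:X\to\fg$ has {\bf constant spectrum} if its eigenvalues in each finite-dimensional representation of $\fg$ are constant.

\begin{prop}\label{semisimple}
If $G$ is semisimple and simply connected, then every $A:X\to G$ equals $e^Ee^F$, where $E,F:X\to\fg$ have constant spectrum.
\end{prop}

\begin{proof}
We use induction on the rank. We may assume that $\fg$ is simple. We may also assume that $A$ is not a central constant, since such a constant lies in $\exp\mathfrak t$.

If $G=\SL(n,\C)$, choose a polynomial $\psi$ with $e^{\psi(p_j)}=p_j$ for all $j$ and $\sum_j\psi(p_j)=0$. With $P,Q$ from Proposition \ref{cox}, take $E=\psi(Q)$ and $F=-\psi(P)$.

For every other simple $\fg$, some fundamental weight $\omega_j$ is a root.\footnote{Take $\omega_1$ for $B_\ell$ $(\ell\geq2)$, $\omega_2$ for $C_\ell$ $(\ell\geq3)$ and $D_\ell$ $(\ell\geq4)$, and the highest root for the exceptional types.} Then the center of $G$ acts trivially on $V_j$. On $V_j$, write $A=I+fY$ with $Y$ free of zeros. We claim that $Y$ is nowhere scalar. At a point with $f\ne0$, a scalar $Y$ would make $A$ central, and so $fY=0$. At a zero of $f$, the identity $\det(I+fY)\equiv1$ gives $\tr Y=0$. This proves the claim.

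By Lemma \ref{corner}, we may now assume that $a_j(A)\equiv1$. By (C) and the induction hypothesis,
\[
A=u^-e^{E'}e^{F'}u^+,
\]
where $u^\pm$ map to $N_j^\pm$, and $E',F'$ map to the Lie algebra of $L_j$ and have constant spectrum.

Define $H\in\mathfrak t$ by $\alpha_j(H)=\tau$ and $\alpha_m(H)=0$ for $m\ne j$. It commutes with $E'$ and $F'$. Let $\fn_j^\pm$ be the Lie algebras of $N_j^\pm$. For large $\tau>0$, all eigenvalues of $\ad(E'-H)$ on $\fn_j^-$ and of $\ad(F'+H)$ on $\fn_j^+$ have positive real part. Lemma \ref{log}, applied in the two parabolic subgroups, gives
\[
A=\big(u^-e^{E'-H}\big)\big(e^{F'+H}u^+\big)=e^Ee^F
\]
with $E\in E'-H+\fn_j^-$ and $F\in F'+H+\fn_j^+$. In any representation, the elements of $\fn_j^\pm$ are strictly block triangular with respect to the eigenspaces of $H$. So $E$ and $F$ have constant spectrum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{open} (i), (ii)]
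Combine Proposition \ref{semisimple} with Corollary \ref{levi}. In case (ii) we have $\ad E=0$ on $\mathfrak r$.
\end{proof}

\section{Proof of Theorem \ref{compact}}

We regard $X$ as a smooth bounded domain in a larger open Riemann surface, and we write $\cA=\cA(\overline X,\C)$. We need the following result of Leiterer. It implies that $\cA$ has Bass stable rank one.

\begin{lem}[{\cite[Lemma 1.2]{L}}]\label{leit}
If $a,c\in\cA$ have no common zero and $c\not\equiv0$, then $a+tc=e^h$ for some $t,h\in\cA$.
\end{lem}

In the next two lemmas, $G$ is as in Section \ref{general}. The first is the Gauss decomposition of Smolensky, Sury and Vavilov \cite{SSV} in our setting. We include a proof.

\begin{lem}\label{gauss}
Every $A\in\cA(\overline X,G)$ is conjugate in $\cA(\overline X,G)$ to a map for which $a_1,\dots,a_\ell$ have no zeros.
\end{lem}

\begin{proof}
Give $\Gamma=\cA(\overline X,G)$ the uniform topology. Let $\mathcal U^\pm$ and $\mathcal T$ be the subgroups of maps to $U^\pm$ and $T$. By (B), they generate an open, and hence closed, subgroup $\Gamma_0$. It contains the identity component of $\Gamma$, and so all exponentials.

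Embed $G$ as a closed submanifold of a space of matrices. It is a holomorphic retract of a neighborhood, by the Docquier--Grauert theorem. Functions in $\cA$ are uniform limits of functions holomorphic near $\overline X$ (Mergelyan's theorem on Riemann surfaces, see \cite{FFW}). So the maps to $G$ that are holomorphic near $\overline X$ are dense in $\Gamma$. They lie in $\Gamma_0$ by Proposition \ref{semisimple}. Therefore $\Gamma_0=\Gamma$.

Put $\Sigma=\mathcal U^+\mathcal U^-\mathcal T\mathcal U^+$ and $\Gamma_j=\iota_j(\SL(2,\cA))\mathcal T$. The groups $\Gamma_j$ generate $\Gamma_0$, since every root subgroup is conjugate to a simple one under the Weyl group. Stable rank one gives $\Gamma_j=x_j^+(\cA)x_j^-(\cA)\mathcal Tx_j^+(\cA)$. Further, $\mathcal U^\pm=\mathcal R^\pm x_j^\pm(\cA)$, where $\mathcal R^\pm$ is generated by the remaining positive or negative root subgroups and is normalized by $\Gamma_j$. Hence $\Sigma=\mathcal R^+\mathcal R^-\mathcal R^+\Gamma_j$, and so $\Sigma\Gamma_j=\Sigma$ for all $j$.

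Thus $\Sigma=\Gamma$. It follows that $A$ is conjugate to an element of $\mathcal U^-\mathcal T\mathcal U^+$.
\end{proof}

\begin{lem}\label{real}
Every $A\in\cA(\overline X,G)$ equals $e^Ee^F$ with $E,F\in\cA(\overline X,\fg)$, where $E$ has only real eigenvalues in each finite-dimensional representation of $\fg$.
\end{lem}

\begin{proof}
If $A$ is a central constant, take $E=0$. Otherwise some value of $A$ is nonscalar on every $V_j$. By Lemma \ref{gauss}, we may assume that no $a_m(A)$ has a zero.

Fix $j$. By Lemma \ref{codim}, conjugation by a suitable constant arbitrarily close to $1$ achieves $c_j(A)\not\equiv0$. If the constant is close enough to $1$, all $a_m(A)$ remain free of zeros, and those that had a logarithm in $\cA$ still have one. By Lemma \ref{leit} and (A), conjugation by some $x_j^+(t)$, $t\in\cA$, then turns $a_j(A)$ into an exponential and leaves the other $a_m(A)$ unchanged.

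After doing this for $j=1,\dots,\ell$, we get from (B) that $A=u^-e^hu^+$ with $h\in\cA(\overline X,\mathfrak t)$ and $u^\pm\in\mathcal U^\pm$. Define $H\in\mathfrak t$ by $\alpha_j(H)=\tau$ for all $j$. Take $\tau>0$ so large that $\operatorname{Re}\alpha(H+h)>0$ on $\overline X$ for every positive root $\alpha$. Lemma \ref{log}, applied in $TU^-$ and $TU^+$, gives
\[
A=\big(u^-e^{-H}\big)\big(e^{H+h}u^+\big)=e^Ee^F,
\]
where $E+H$ has values in the Lie algebra of $U^-$. So $E$ has the same eigenvalues as $-H$, and these are real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
The factorization follows from Corollary \ref{levi} and Lemma \ref{real}, applied to each simple factor of $G_0$. If $\fg$ is nilpotent, one factor suffices, because the exponential map of the universal covering of $G$ is biholomorphic.

Now assume that $\fg$ is not nilpotent. We generalize \cite[Example 6.4]{MR}. Let $\fh$ be a Cartan subalgebra. By Lie's theorem, there are a nonzero root $\gamma$ and $Y\ne0$ with $[K,Y]=\gamma(K)Y$ for all $K\in\fh$. Choose $H\in\fh$ with $\gamma(H)=1$ on which no nonzero root vanishes. Choose $f\in\cA$ that takes both values $0$ and $2\pi i$ in $X$.

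Suppose that the null-homotopic map $A=e^{fH}e^Y$ equals $e^E$ with $E\in\cA(\overline X,\fg)$. Remove from $X$ the discrete set where $f\beta(H)\in2\pi i\Z$ for some nonzero root $\beta$. On the remaining connected set we have
\[
A=ge^{fH}g^{-1},\qquad g=\exp\frac{Y}{e^{-f}-1}.
\]
So $E'=\Ad(g^{-1})E$ satisfies $e^{E'}=e^{fH}$ and is fixed by $e^{f\ad H}$. This forces $E'\in\fh$ and $[H,E']=0$. Thus $K=E'-fH$ has values in $\fh$, and $e^K=1$. Since $\fh$ is nilpotent, $\exp|_\fh$ is locally injective, so $K$ is constant. Consequently
\[
E=\Ad(g)E'=fH+K-\frac{f+\gamma(K)}{e^{-f}-1}\,Y .
\]
This cannot be bounded both near a point with $f=0$ and near a point with $f=2\pi i$.
\end{proof}

\section{Proof of Lemma \ref{rigid}, Theorem \ref{open} (iii) and Theorem \ref{stein}}

We use Nevanlinna theory on a connected finite branched covering $p:Z\to\C$, see \cite{Se,N,Y}. As usual, $T(r,\phi)$ is the characteristic of a meromorphic function $\phi$ on $Z$, and $\overline N$ counts points without multiplicity. Let $N_0(r)$ count the ramification divisor of $p$, and put $\phi'=d\phi/dp$. For nonconstant $\phi$ and distinct $a_1,\dots,a_q\in\C\cup\{\infty\}$, the second main theorem and the lemma on the logarithmic derivative give
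\begin{align}
(q-2)T(r,\phi)&\le\sum_{j=1}^q\overline N(r,\phi=a_j)+N_0(r)+o(T(r,\phi))+O(\log r),\label{smt}\\
T(r,\phi')&=O\big(T(r,\phi)+N_0(r)+\log r\big),\label{ldl}
\end{align}
for $r$ outside a set of finite measure. Also, $\phi$ omits only finitely many values.

The heart of the next proof is an estimate for the common zeros of $u-1$ and $v-1$, where $u,v$ have no zeros. For entire curves such estimates are due to Noguchi, Winkelmann and Yamanoi \cite{NWY}. We derive the one we need by a Wronskian argument in the spirit of Corvaja and Zannier \cite{CZ}.

\begin{proof}[Proof of Lemma \ref{rigid}]
Let $z:Z\to\C^*$ be the finite branched Galois covering given by the splitting field of the characteristic polynomials of $E$ and $F$. The eigenvalues $\alpha_j$ of $E$ and $\beta_j$ of $F$ are holomorphic functions on $Z$. Put $p=z+1/z$. Let $\mathcal D$ be the set of all differences $\alpha_j-\alpha_k$ and $\beta_j-\beta_k$. As $E$ and $F$ are traceless, it suffices to show that all $g\in\mathcal D$ are constant. Assume the contrary, and set
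\[
\bT(r)=\max_{g\in\mathcal D}T(r,e^g).
\]
Write $S(r)$ for any quantity which, for every $\varepsilon>0$, is at most $\varepsilon\bT(r)$ outside a set of finite measure. Call $\phi$ {\bf small} if $T(r,\phi)=S(r)$.

\smallskip
{\bf Step 1.} {\em We have $N_0(r)=S(r)$. The functions $z,\alpha_j,\beta_j$ and all their derivatives are small.}

For nonconstant $g$, the equation $e^g=1$ has infinitely many solutions. So $\log r=o(\bT(r))$, and $z$ is small.

Put $\tau(r)=\sum_{g\in\mathcal D}T(r,g)$. A ramification point of $z$ is fixed by a nontrivial deck transformation, so it is a zero of some $g\in\mathcal D\setminus\{0\}$. Hence $N_0\le C\tau+O(\log r)$ for a constant $C$. Apply \eqref{smt} to a nonconstant $g\in\mathcal D$ and the values $2\pi ik$, $1\le k\le q$. At all the points counted we have $e^g=1$. Thus
\[
(q-3)T(r,g)\le\bT(r)+C\tau(r)+O(\log r)
\]
outside a set of finite measure. Summing over $g$ and taking $q$ large gives $\tau(r)=S(r)$.

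Each $n\alpha_j$ and $n\beta_j$ is a sum of $n$ elements of $\mathcal D$. So the claim follows, using \eqref{ldl}. The same remark shows that $T(r,e^{\alpha_j})$ and $T(r,e^{\beta_j})$ are at most $\bT(r)+O(1)$.

\smallskip
{\bf Step 2.} Choose a nonconstant $g\in\mathcal D$ with $T(r,e^g)=\bT(r)$ on a set $J$ of infinite measure. The hypothesis is symmetric under $(E,F,z)\mapsto(F,E,1/z)$, so we may assume that $g=\alpha_1-\alpha_2$. Put $u=e^g$ and $v_k=ze^{\beta_k-\alpha_1}$.

At a point with $u=1$ and $g\ne0$, the eigenspace of $e^E$ for $e^{\alpha_1}$ has dimension at least two. It meets the kernel of $e^E-ze^F$ nontrivially, so $v_k=1$ for some $k$. By \eqref{smt} with the values $0,1,\infty$,
\begin{equation}\label{many}
\bT(r)\le\sum_{k=1}^n\overline N(r,u=v_k=1)+S(r),\qquad r\in J.
\end{equation}

{\bf Step 3.} {\em For each $k$, the functions $u$ and $v=v_k$ are algebraically independent over $\C$.}

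Otherwise, differentiating an irreducible relation shows that the small function $\sigma=(v'/v)/(u'/u)$ lies in the field $\C(u,v)$, which has transcendence degree one. If $\sigma$ is nonconstant, then $u$ is algebraic over $\C(\sigma)$ and hence small. This contradicts the choice of $u$. If $\sigma$ is constant, then $dz/z=d(\sigma g+\alpha_1-\beta_k)$ is exact on $Z$. This is impossible, since a multiple of a circle around $0$ lifts to a closed curve in $Z$.

\smallskip
{\bf Step 4.} Let $m_1,\dots,m_\nu$ be the monomials $u^av^b$ with $0\le a,b\le L$ and $(a,b)\neq(0,0)$, so that $\nu=L(L+2)$. By Step 3, the Wronskian $W$ of $m_1-1,\dots,m_\nu-1$ does not vanish identically. At a point with $u=v=1$ and $dp\ne0$, all these functions vanish, so $W$ vanishes to order at least $\nu$.

The quotient $\Phi=W/(m_1\cdots m_\nu)$ is a determinant. Its first row has the entries $1-1/m_j$, and its other entries $m_j^{(l)}/m_j$ are small. So $\Phi=s_0+\sum_js_j/m_j$ with small $s_j$, and
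\[
T(r,\Phi)\le L\,T(r,u)+L\,T(r,v)+S(r)\le3L\,\bT(r)+S(r).
\]
The first main theorem now gives
\[
\overline N(r,u=v=1)\le\frac3{L+2}\,\bT(r)+S(r).
\]
For $L=3n$ this contradicts \eqref{many}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{open} (iii)]
Put $V=\Sym^4\C^2$. In the simply connected group $G=V\rtimes\SL(2,\C)$ we have $\exp(x,E)=(\psi(E)x,e^E)$, where $\psi(\lambda)=(e^\lambda-1)/\lambda$ is applied to the action of $E$ on $V$. Let $v\in V$ be the fourth power of a nonzero vector, and put $A(z)=(v,\diag(z^{-1},z))$.

Suppose that $A=\exp(x,E)\exp(y,-F)$ holomorphically on $\C^*$. Then $e^E=\diag(z^{-1},z)e^F$. By Lemma \ref{rigid}, $\tr e^E$ and $\tr e^F$ are constant. Evaluation at $z=1$ and $z=-1$ shows that both vanish.

At $z=1$, the matrix $e^E=e^F$ therefore has the eigenvalues $\pm i$. In its eigenbasis $e_1,e_2$, both $E$ and $F$ are diagonal, and their eigenvalues are odd multiples of $\pi i/2$. So they act on $e_1^4$ and $e_2^4$ by nonzero multiples of $2\pi i$. It follows that $v=\psi(E)x+e^E\psi(-F)y$ lies in the span of $e_1^3e_2$, $e_1^2e_2^2$ and $e_1e_2^3$. This span contains no nonzero fourth power.
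\end{proof}

\begin{proof}[Proof of Theorem \ref{stein}]
(i) Suppose that $A$ is a product of two exponentials on $X_0$. Removing the scalar parts of the exponents, we get $e^E=\omega Ae^F$ with traceless $E,F$ and a constant $\omega$, $\omega^n=1$. The matrix $A-zI$ has rank at most one, and each of the two branches of $X_0$ is a copy of $\C^*$ with coordinate $\omega z$. By Lemma \ref{rigid}, $C=e^F$ and $AC$ have constant characteristic polynomials on $X_0$.

At the points $(z,0)$ with $z^n=1$ we have $AC=zC$. So the spectrum of $C$ is invariant under all $n$-th roots of unity, and it consists of $n$ distinct numbers. Let $\Pi_1,\dots,\Pi_n$ be the spectral projections of $C_0=C(1,0)$. They have rank one and are linear combinations of $C_0,\dots,C_0^n$.

Differentiate the constant functions $\tr (AC)^j$ and $\tr C^j$ along either branch at $(1,0)$, where $A=I$. This gives $\tr(\dot AC_0^j)=0$ for all $j\geq1$, and hence $\tr(\dot A\Pi_k)=0$. In terms of matrix units, the two derivatives $\dot A$ are $I-nE_{11}$ and $I-nE_{11}+E_{12}$. Therefore
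\[
(\Pi_k)_{11}=\frac1n,\qquad(\Pi_k)_{21}=0 .
\]
As $\Pi_k$ has rank one, its second row vanishes. This contradicts $\sum_k\Pi_k=I$.

\smallskip
(ii) The map \eqref{example} is null-homotopic, because $\SL(n,\C)$ is simply connected. Using $X_0$ and $\C^*\times\C^{d-1}$, we get $e(n,d)\geq3$ for all $d\ge1$.

The upper bound for $d\le2$ is known. Every holomorphic map from a Stein space of dimension at most two to $\SL(n,\C)$ is a product of five alternately lower and upper unitriangular maps (\cite{IK2} for $n=2$, and \cite{HKS} for the passage to all $n$). Such a product is a product of three unipotent maps \cite[Lemma 2.1]{B2}, and unipotent maps are exponentials.

\smallskip
(iii) We refine the stabilization argument of Dennis and Vaserstein \cite{DV}. Let $X$ be a Stein space of dimension $d$, and fix $m\ge2$ with $2m>d$. We use three facts.
\begin{itemize}
\item[(a)] There is $K=K(m,d)\ge2$ such that every null-homotopic holomorphic map $X\to\SL(m,\C)$ is a product of $K$ unitriangular holomorphic maps \cite{IK1}.
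\item[(b)] The Bass stable rank of $\cO(X)$ is at most $m$ \cite{B1}. Hence, by \cite{V}, if an $(m+k)\times k$ matrix over $\cO(X)$ is left invertible, one can add multiples of its last row to the other rows so that the first $m+k-1$ rows form a left invertible matrix.
\item[(c)] A map $X\to\SL(m,\C)$ that is null-homotopic in $\SL(n,\C)$, $n\ge m$, is null-homotopic. Indeed, $X$ is homotopy equivalent to a CW complex of dimension at most $d$ \cite{H}, and the pair $(\SL(n,\C),\SL(m,\C))$ is $2m$-connected.
\end{itemize}

Let $n\ge Km$, and let $A:X\to\SL(n,\C)$ be holomorphic and null-homotopic. Apply (b) for $k=n-m,\dots,1$. This gives an upper unitriangular $U_1$ such that, for each of these $k$, the upper left $(m+k-1)\times k$ block of $U_1A$ is left invertible. So there is a lower unitriangular $L$ such that row $m+k$ of $LU_1A$ begins with the $k$ entries $0,\dots,0,1$. An upper unitriangular $U_2$ then clears the upper left $m\times(n-m)$ block, and we obtain
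\[
U_2LU_1A=SB,\qquad B=\begin{pmatrix}B'&*\\0&B''\end{pmatrix}.
\]
Here $B'$ is upper unitriangular of size $n-m$, and $S\in\SL(n,\C)$ is a constant signed permutation matrix with $Se_j=e_{j+m}$ for $j\le n-m$ and $Se_{n-m+j}=\pm e_j$ for $j\le m$. By (c), $B'':X\to\SL(m,\C)$ is null-homotopic.

With $U=U_1^{-1}U_2^{-1}$ we have $A=(U_1^{-1}L^{-1}U_1)(USB)$. The first factor is unipotent, and the second is conjugate to $SBU$. It remains to write $SBU$ as a product of two exponentials.

The matrix $BU$ is block upper triangular for the partition $n=(n-Km)+m+\dots+m$. Among its diagonal blocks $B_0,B_1,\dots,B_K$, all but the last are unitriangular, and the last is null-homotopic. By (a),
\[
B_K\cdots B_1=C_K\cdots C_1
\]
with unipotent $C_j$. Put $H_1=I$ and $H_{j+1}=B_jH_jC_j^{-1}$, so that $H_{K+1}=I$. For $H=\diag(I,H_1,\dots,H_K)$ we have $S^{-1}HS=\diag(I,H_2,\dots,H_{K+1})$. Hence $H^{-1}(SBU)H=SR$, where $R$ is block upper triangular with the diagonal blocks $B_0$ and $H_{j+1}^{-1}B_jH_j=C_j$.

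So $R$ is unipotent. The constant matrix $S$ is diagonalizable and thus has a logarithm in $\mathfrak{sl}(n,\C)$. This proves $e(n,d)\le3$ for $n\ge Km$.
\end{proof}

The obstruction in Theorem \ref{stein}\,(i) is not topological. Write $A(z,0)=QP^{-1}$ as in Proposition \ref{cox}. Conjugation by $\diag(\varepsilon,1,\dots,1)$ turns $A(z,w)$ into $A(z,\varepsilon w)$. For a sufficiently small positive continuous function $\varepsilon$, the eigenvalues of $A(z,\varepsilon w)P$ stay near $p_1,\dots,p_n$, so this matrix has a continuous logarithm. Thus \eqref{example} is a product of two continuous exponentials on $\C^*\times\C$, and the Oka principle fails for this factorization problem.

\end{document}
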